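\documentclass[a4paper,12pt,reqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\let\O=\Omega
\let\e=\varepsilon
\let\ol=\overline
\def\lt{\lambda(\tau)}
\def\pt{\varphi_\tau}

\begin{document}

\title{\bf A short proof of the asymptotic profile of optimal eigenfunctions with large drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the drift that minimizes the principal Dirichlet eigenvalue of $-\Delta+v\cdot\nabla$ in a bounded $C^2$ domain under the constraint $|v|\le\tau$. Hamel, Rossi and Russ proved that, as $\tau\to+\infty$, the normalized eigenfunction is uniformly equivalent to $1-e^{-\tau d}$, where $d$ is the distance to the boundary. They also located its maximal points and found the direction of its gradient in the boundary layer. We give a short proof of these results by four comparisons with explicit functions. The main point is that the squared gradient of the eigenfunction is a subsolution of an equation with absorption of order $\tau^2$. The proof uses no viscosity solutions and no blow-up, and it shows that the relative error in the profile is $O(1/\tau)$.
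\end{abstract}


\section{Introduction}\label{intro}

Let $n\ge1$ and let $\O\subset\R^n$ be a bounded connected open set with $C^2$ boundary. We write $B_r(x)$ for the open ball of center $x$ and radius $r$, with $B_r=B_r(0)$, and we set
$$d(x)=\mathrm{dist}(x,\partial\O),\qquad R=\max_{\ol\O}d,\qquad \O^\delta=\{x\in\O:\ d(x)<\delta\}.$$
The letter $C$ stands for positive constants that depend on $\O$ only.

For $v\in L^\infty(\O,\R^n)$, let $\lambda_v>0$ be the principal Dirichlet eigenvalue of $-\Delta+v\cdot\nabla$ in $\O$ (see \cite{BNV}). For $\tau\ge0$, put
$$\lt=\inf\{\lambda_v:\ |v|\le\tau\text{ a.e. in }\O\}.$$
Hamel, Nadirashvili and Russ \cite[Theorem 6.6]{HNR} proved that exactly one field $v_\tau$ attains this infimum, and that $v_\tau=-\tau\nabla\pt/|\nabla\pt|$ a.e., where $\pt$ is the principal eigenfunction of $-\Delta+v_\tau\cdot\nabla$ with maximum $1$. Hence $\lt>0$ and
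\begin{equation}\label{evm}
\begin{cases}
-\Delta\pt-\tau|\nabla\pt|=\lt\pt & \text{in }\O,\\
0<\pt\le\max_{\ol\O}\pt=1 & \text{in }\O,\\
\pt=0 & \text{on }\partial\O.
\end{cases}
\end{equation}
Elliptic regularity gives $\pt\in C^1(\ol\O)\cap C^{2,\alpha}_{loc}(\O)$ for $0<\alpha<1$. These facts set up the problem, and they are all that we take from earlier work on it.

The behavior of $\pt$ for large $\tau$ was determined by Hamel, Rossi and Russ \cite{HRR}. The purpose of this paper is to give a simpler proof of their four theorems, which we state in the same order. The first one concerns the maximal points.

\begin{theorem}\label{thmaxima}
If $x_\tau\in\O$ satisfies $\pt(x_\tau)=1$, then $d(x_\tau)\to R$ as $\tau\to+\infty$.
\end{theorem}

The central result is the profile of $\pt$ in the whole domain.

\begin{theorem}\label{thconv}
The quotient $\pt/(1-e^{-\tau d})$ tends to $1$ uniformly in $\O$ as $\tau\to+\infty$. More precisely, for all large $\tau$,
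\begin{equation}\label{profile}
\sup_{\O}\left|\frac{\pt}{1-e^{-\tau d}}-1\right|\le\frac C\tau.
\end{equation}
\end{theorem}

The next one describes the gradient, and thus the optimal drift, in the boundary layer.

\begin{theorem}\label{thnabla}
Let $M>0$. For all large $\tau$,
$$|\nabla\pt|\ge\frac{e^{-M}}2\,\tau\quad\text{and}\quad\left|\frac{\nabla\pt}{|\nabla\pt|}-\nabla d\right|\le\frac{Ce^M}{\sqrt\tau}\qquad\text{in }\ol{\O^{M/\tau}}.$$
\end{theorem}

In \cite{HRR}, the last two theorems are proved without rates. In an annulus, the direction of the gradient is also known away from the boundary.

\begin{theorem}\label{thannulus}
Let $n\ge2$ and $\O=B_{R_2}\setminus\ol{B_{R_1}}$ with $0<R_1<R_2$. Then $\pt$ is radial for every $\tau\ge0$. If $x\in\ol\O$ and $|x|\ne(R_1+R_2)/2$, then $\nabla\pt(x)/|\nabla\pt(x)|=\nabla d(x)$ for all large $\tau$.
\end{theorem}

The only earlier proof known to us is the one in \cite{HRR}. It starts from the asymptotics of $\lt$ in a ball \cite[Lemma 7.2]{HNR} (see also \cite{Friedman} for smooth drifts) and from an upper barrier, which is a viscosity supersolution because $d$ is semiconcave. Its longest step is the convergence of $\pt$ to $1$ inside $\O$. This step combines a blow-up at $x_\tau$, an estimate of minima on concentric spheres, and an iteration along a chain of balls. A second blow-up, at the boundary, gives the behavior of the gradient.

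We replace the interior step by one application of the maximum principle. The equation gives $-\Delta\pt\ge\tau|\nabla\pt|$, so that $|D^2\pt|^2\ge\tau^2|\nabla\pt|^2/n$. When this is inserted in Bochner's identity, it yields
$$|\nabla\pt|\le3\tau e^{-\tau d/(4n)}.$$
Thus $\pt$ is almost constant away from $\partial\O$, and the constant is $\pt(x_\tau)=1$. The other steps become shorter too. The bound on $\lt$ is proved directly with a hyperbolic cosine. The upper barrier is built on exterior balls, so it is smooth. Finally, Theorem~\ref{thnabla} follows from \eqref{profile} and the interior gradient estimate for Poisson's equation.

Several of the ideas are borrowed. From \cite{HRR} we keep the use of exponential barriers, the deduction of Theorem~\ref{thmaxima} from an upper barrier and the smallness of $\lt$, the lower barrier near $\partial\O$, and the reduction of Theorem~\ref{thannulus} to Theorem~\ref{thmaxima}. Barriers on exterior balls are classical \cite[Chapter 14]{GT}. Applying the maximum principle to $|\nabla u|^2$ is Bernstein's method, and combining it with $|D^2u|^2\ge(\Delta u)^2/n$ and the equation is a standard device for viscous Hamilton--Jacobi equations \cite{Lions,BGV}. The interpolation in Section~\ref{asympgrad} is of the kind used in \cite{BBH}. For linear equations with small diffusion, exponential flatness in the interior is known as exponential leveling \cite{Day}.

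Section~\ref{prel} contains the comparison rule and the bound on $\lt$. Theorem~\ref{thmaxima} is proved in Section~\ref{loc} and the gradient estimate in Section~\ref{convfar}. Sections~\ref{asymprof}, \ref{asympgrad} and~\ref{secradial} contain the proofs of Theorems~\ref{thconv}, \ref{thnabla} and~\ref{thannulus}.


\section{Preliminary estimate of $\lt$}\label{prel}

Write
$$Lu=-\Delta u-\tau|\nabla u|,$$
so that $L\pt=\lt\pt$, and $L(ku)=kLu$ for constants $k\ge0$. At a local maximum of the difference of two $C^2$ functions, the gradients agree and the Laplacians are ordered. This gives the only comparison rule that we need:
\begin{equation}\label{touch}
\text{if $u_1-u_2$ has a local maximum at $x$, then }Lu_1(x)\ge Lu_2(x).
\end{equation}

We use two kinds of comparison functions. First, if $\mu>0$ and $h$ is a $C^2$ function with $|\nabla h|=1$, then
\begin{equation}\label{exp}
L(1-e^{-\mu h})=\mu e^{-\mu h}(\mu-\tau-\Delta h).
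\end{equation}
Second, for $\kappa>0$ and $y\in\R^n$, let
\begin{equation}\label{defE}
E(x)=\cosh(\kappa r),\qquad r=|x-y|.
\end{equation}
This function is smooth in $\R^n$. For $r>0$ it satisfies $|\nabla E|=\kappa\sinh(\kappa r)$ and $\Delta E=\kappa^2E+(n-1)|\nabla E|/r$. Since $\tanh t\le\min(1,t)$ and $\coth t\le1+1/t$ for $t>0$, we get
\begin{equation}\label{cosh}
|\nabla E|\le\kappa E,\qquad\Delta E\le n\kappa^2E,\qquad\Delta E\le\Big(\kappa+\frac nr\Big)|\nabla E|\quad(r>0).
\end{equation}

\begin{lemma}\label{lem:lambda}
For every $s\in(0,R)$, one has $e^{\tau s}\lt\to0$ as $\tau\to+\infty$.
\end{lemma}

\begin{proof}
Fix $\e>0$ with $s<R-2\e$, and a point $y\in\O$ with $d(y)=R$. For $\tau>n/\e$, take $\kappa=\tau-n/\e$ in \eqref{defE} and set $u=\cosh(\kappa(R-\e))-E$. This function is positive in $B_{R-\e}(y)$ and vanishes on the boundary of that ball. Hence $u/\pt$ attains its maximum $k>0$ over $\ol{B_{R-\e}(y)}\subset\O$ at an interior point $x$. Applying \eqref{touch} to $u-k\pt$ gives
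$$0<\lt u(x)\le Lu(x)=\Delta E(x)-\tau|\nabla E(x)|.$$
By the last inequality in \eqref{cosh}, the right-hand side is nonpositive if $|x-y|\ge\e$. Therefore $|x-y|<\e$, and the second inequality in \eqref{cosh} yields
$$\lt\le\frac{n\kappa^2\cosh(\kappa\e)}{\cosh(\kappa(R-\e))-\cosh(\kappa\e)}=O\big(\tau^2e^{-\tau(R-2\e)}\big)=o(e^{-\tau s}).\qedhere$$
\end{proof}


\section{Upper barrier and maximal points}\label{loc}

Since $\partial\O$ is compact and of class $C^2$, we can fix $\delta\in(0,R)$ with the following two properties (see \cite[Section 14.6]{GT}). Every $z\in\partial\O$ lies on the boundary of a ball $B_\delta(p)$ disjoint from $\O$. The function $d$ belongs to $C^2(\ol{\O^\delta})$, with $|\nabla d|=1$ there. For the rest of the paper, we set
$$K=1+\frac{n-1}\delta+\sup_{\O^\delta}|\Delta d|,\qquad a=\tau+K,\qquad b=\tau-K.$$

\begin{lemma}\label{lem:upper}
Let $s\in(0,R)$. For all large $\tau$,
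\begin{equation}\label{upper}
\pt\le\frac{1-e^{-ad}}{1-e^{-as}}\quad\text{in }\ol\O.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lambda}, we may assume that $\lt<e^{-as}$. Given $x\in\ol\O$, choose $z\in\partial\O$ with $|x-z|=d(x)$, and let $B_\delta(p)$ be an exterior ball at $z$. The function $h=|\cdot-p|-\delta$ is smooth on $\ol\O$, where $h\ge0$, $|\nabla h|=1$ and $\Delta h\le(n-1)/\delta\le K-1$. By \eqref{exp},
$$U:=\frac{1-e^{-ah}}{1-e^{-as}}\quad\text{satisfies}\quad LU\ge e^{-ah}\ \text{ in }\O.$$
Suppose that $\pt-U$ has a positive maximum over $\ol\O$, at a point $y$. Then $0\le U(y)<\pt(y)\le1$, so that $y\in\O$ and $h(y)<s$. Now \eqref{touch} gives
$$\lt\ge L\pt(y)\ge LU(y)\ge e^{-as},$$
a contradiction. Thus $\pt(x)\le U(x)$, and \eqref{upper} follows because $h(x)\le|x-z|=d(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmaxima}]
At the point $x_\tau$, inequality \eqref{upper} says that $d(x_\tau)\ge s$. This holds for every $s\in(0,R)$ once $\tau$ is large.
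\end{proof}


\section{Decay of the gradient and interior convergence}\label{convfar}

The following estimate is the key to the proof.

\begin{lemma}\label{lem:gradient}
For all large $\tau$,
\begin{equation}\label{decay}
|\nabla\pt|\le3\tau e^{-\tau d/(4n)}\quad\text{in }\ol\O.
\end{equation}
\end{lemma}

\begin{proof}
Let $w=|\nabla\pt|^2\in C(\ol\O)$. By \eqref{upper} with $s=\delta$, we have $0\le\pt\le2\tau d$ for large $\tau$, and hence
$$w\le4\tau^2\quad\text{on }\partial\O.$$
By Lemma~\ref{lem:lambda}, we may also assume that $\lt\le\tau^2/(2n)$.

In the open set $\{x\in\O:w(x)>0\}$, the function $-\Delta\pt=\tau\sqrt w+\lt\pt$ is locally $C^{1,\alpha}$. So $\pt$ is of class $C^3$ in this set \cite[Theorem 6.17]{GT}, and there
\begin{align*}
\Delta w&=2|D^2\pt|^2+2\nabla\pt\cdot\nabla\Delta\pt\\
&=2|D^2\pt|^2-\tau\frac{\nabla\pt}{|\nabla\pt|}\cdot\nabla w-2\lt w,
\end{align*}
where $|D^2\pt|^2=\sum_{i,j}(\partial_{ij}\pt)^2$. The Cauchy--Schwarz inequality and $-\Delta\pt\ge\tau\sqrt w$ give $|D^2\pt|^2\ge(\Delta\pt)^2/n\ge\tau^2w/n$. Consequently,
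\begin{equation}\label{Lw}
Lw\le-\frac{\tau^2}n\,w\quad\text{in }\{x\in\O:w(x)>0\}.
\end{equation}

Now fix $y\in\ol\O$ and take $\kappa=\tau/(2n)$ in \eqref{defE}. By \eqref{cosh},
$$LE\ge-(n\kappa^2+\tau\kappa)E=-\frac{3\tau^2}{4n}\,E.$$
Let $k>0$ be the maximum of $w/E$ over $\ol\O$, attained at $x$. If $x$ were in $\O$, then \eqref{touch} applied to $w-kE$ would give $Lw(x)\ge-\frac{3\tau^2}{4n}w(x)$ with $w(x)>0$, contrary to \eqref{Lw}. So $x\in\partial\O$ and $|x-y|\ge d(y)$. As $E(y)=1$, we conclude that
$$w(y)\le k\le\frac{4\tau^2}{\cosh(\kappa d(y))}\le8\tau^2e^{-\tau d(y)/(2n)}.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:flat}
The number $m_\tau:=\min_{\O\setminus\O^\delta}\pt$ satisfies $1-m_\tau\le Ce^{-\tau/C}$ for all large $\tau$.
\end{lemma}

\begin{proof}
There are $\ell,\eta>0$ such that any two points of the compact set $\O\setminus\O^\delta$ are joined by a path of length at most $\ell$ on which $d\ge\eta$. Indeed, it suffices to cover this set by finitely many balls with closures in $\O$, and to join their centers by polygonal lines in the connected open set $\O$. For large $\tau$, Theorem~\ref{thmaxima} gives $x_\tau\in\O\setminus\O^\delta$. Integrating \eqref{decay} along such paths from $x_\tau$, we find $1-m_\tau\le3\ell\tau e^{-\tau\eta/(4n)}$.
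\end{proof}


\section{Lower barrier and asymptotic profile}\label{asymprof}

\begin{proof}[Proof of Theorem~\ref{thconv}]
Let $\tau>K$ and $V=m_\tau(1-e^{-bd})$. Then $V\le\pt$ on $\partial\O$ and in $\O\setminus\O^\delta$. In $\O^\delta$, formula \eqref{exp} gives
$$LV=-m_\tau be^{-bd}(K+\Delta d)\le0<L\pt.$$
By \eqref{touch}, $V-\pt$ has no local maximum in $\O^\delta$, and so $V\le\pt$ in $\ol\O$. Together with \eqref{upper} for $s=\delta$, this shows that, for large $\tau$,
$$m_\tau(1-e^{-bd})\le\pt\le\frac{1-e^{-ad}}{1-e^{-a\delta}}\quad\text{in }\ol\O.$$
For each $t>0$, the function $\mu\mapsto(1-e^{-\mu t})/\mu$ is decreasing on $(0,+\infty)$. Since $b<\tau<a$, it follows that
$$m_\tau\Big(1-\frac K\tau\Big)\le\frac{\pt}{1-e^{-\tau d}}\le\frac{1+K/\tau}{1-e^{-a\delta}}\quad\text{in }\O.$$
Lemma~\ref{lem:flat} now gives \eqref{profile}.
\end{proof}


\section{Direction of $\nabla\pt$ near the boundary}\label{asympgrad}

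We use the interior gradient estimate for Poisson's equation \cite[Theorem 3.9]{GT}: if $\psi\in C^2(\ol{B_r(x)})$, then, with $C_n$ depending only on $n$,
\begin{equation}\label{poisson}
|\nabla\psi(x)|\le C_n\Big(\frac1r\sup_{B_r(x)}|\psi|+r\sup_{B_r(x)}|\Delta\psi|\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thnabla}]
Let $\tau>1$ be large and set $\psi=\pt-(1-e^{-\tau d})$. From \eqref{profile} we get $|\psi|\le C\min(d,1/\tau)$. From \eqref{evm}, \eqref{decay} and the bounds on $\lt$ and $\Delta d$, we get $|\Delta\psi|\le C\tau^2$ in $\O^\delta$.

Given $x\in\O^{\delta/2}$, put $t=\min(d(x),1/\tau)$ and $r=t/\sqrt\tau$. Since $r<d(x)$, the closed ball $\ol{B_r(x)}$ lies in $\O^\delta$, and $|\psi|\le Ct$ on it. Hence \eqref{poisson} gives
$$|\nabla\psi(x)|\le C\Big(\frac tr+r\tau^2\Big)\le C\sqrt\tau.$$
By continuity, this bound extends to $\ol{\O^{\delta/2}}$. As $\nabla\psi=\nabla\pt-\tau e^{-\tau d}\nabla d$, the field $\xi=\tau^{-1}e^{\tau d}\nabla\pt$ satisfies, when $M/\tau\le\delta/2$,
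$$|\xi-\nabla d|\le\frac{Ce^M}{\sqrt\tau}\quad\text{in }\ol{\O^{M/\tau}}.$$
Recall that $|\nabla d|=1$ in this set. For large $\tau$ we therefore have $|\xi|\ge1/2$, which gives the first assertion. The second one follows from $\big|\xi/|\xi|-\nabla d\big|\le2|\xi-\nabla d|$.
\end{proof}


\section{The annulus}\label{secradial}

\begin{proof}[Proof of Theorem~\ref{thannulus}]
The optimal drift and its normalized eigenfunction are unique, and $\O$ is invariant under rotations. So $\pt(x)=\Phi_\tau(|x|)$ for some function $\Phi_\tau$. Since $\Delta\pt<0$, the function $\rho\mapsto\rho^{n-1}\Phi_\tau'(\rho)$ is strictly decreasing on $[R_1,R_2]$, and it vanishes at $\rho=|x_\tau|$. Thus $\nabla\pt(x)/|\nabla\pt(x)|$ equals $x/|x|$ if $|x|<|x_\tau|$, and $-x/|x|$ if $|x|>|x_\tau|$. The field $\nabla d$ is given by the same formulas, with $(R_1+R_2)/2$ in place of $|x_\tau|$. By Theorem~\ref{thmaxima}, $|x_\tau|\to(R_1+R_2)/2$, and the result follows.
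\end{proof}


\end{document}
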